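\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage{cite}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Parametric Shortest Paths and Negative Cycles\\ in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove an $n^{O(\log n)}$ bound, tight up to the constant in the exponent, on the following quantity: the number of times that the shortest path between two vertices of an undirected graph can change, when the edge weights are linear functions of a parameter $\lambda$ and edges, but not cycles, may be negative. With $d$ parameters the bound is $n^{O(d\log n)}$, and it also holds for shortest odd paths and for minimum mean cycles. These results follow from a theorem on non-bipartite matching: over the parameter values at which a given perfect matching is optimal, $n^{O(dk\log n)}$ matchings include an optimum for the graph with $2k$ given vertices deleted.
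\end{abstract}

\section{Introduction}
\label{section:introduction}

A \emph{parametric graph} is a simple graph in which the weight $w_e(\lambda)$ of each edge is an affine function of a vector $\lambda\in\R^d$, $d\geq 1$. A \emph{cover} for an optimization problem on such a graph, over a set $\Lambda\subseteq\R^d$, is a list of feasible solutions that includes an optimal one for every $\lambda\in\Lambda$. When $d=1$, the size of a cover bounds the number of linear pieces of the optimal value. An undirected graph is \emph{conservative} if none of its cycles has negative weight; throughout, paths and cycles are simple. In this paper we show that the shortest path problem in an $n$-vertex undirected graph has a cover of size $n^{O(d\log n)}$ over the set of all $\lambda$ at which the graph is conservative. The question connects three lines of research.

\smallskip\noindent
{\bf Parametric shortest paths.} For directed graphs and $d=1$, Gusfield~\cite{gusfield} proved an upper bound of $n^{O(\log n)}$ and Carstensen~\cite{carstensen} a lower bound of $n^{\Omega(\log n)}$. The lower bound was refined by Mulmuley and Shah~\cite{mulmuleyshah} and extended to planar graphs by Gajjar and Radhakrishnan~\cite{gajjar}. Upper bounds for several parameters appear in~\cite{gajjar,barth}. The upper bounds cut a shortest path at its middle vertex and use the fact that each half is again a shortest path. They apply to an undirected graph only while all its edges are nonnegative.

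\smallskip\noindent
{\bf Negative edges in undirected graphs.} Once an undirected edge becomes negative, that fact fails. In a triangle with $w_{sa}=w_{sb}=1$ and $w_{ab}=-1$, the shortest path from $s$ to $b$ passes through $a$, and the shortest path from $s$ to $a$ passes through $b$. Shortest paths in conservative graphs are instead found by non-bipartite matching~\cite{schrijver}, as are shortest paths with an odd number of edges~\cite{grotschel,schlotter}. Their structure for fixed weights has been described by Seb\H{o}~\cite{sebo} and by Gabow and Sankowski~\cite{gabow}. We know of no published quasi-polynomial bound for the parametric version of either problem.

\smallskip\noindent
{\bf Parametric matching.} Minimum-weight perfect matching inherits Carstensen's lower bound, and it is natural to ask whether it can be much worse. Large parametric complexity yields lower bounds in Mulmuley's model of parallel computation~\cite{mulmuley}, and Hrube\v{s} and Yehudayoff~\cite{hrubes} ask the question for bipartite graphs in connection with arithmetic circuits. We do not settle this question. We show that a polylogarithmic number of augmentations from a fixed optimal matching produce only quasi-polynomial complexity, however deeply the blossoms are nested. We also show that a graph with polylogarithmically many disjoint odd cycles is at most quasi-polynomially worse than a bipartite graph.

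\smallskip
Eppstein and Wortman~\cite{eppstein} reduced the optimal embedding of a metric into a star to parametric negative cycle detection in a directed graph. They solved that problem with $O(\log n)$ rounds of path doubling, in the spirit of Megiddo's parametric search~\cite{megiddo}. Our proof supplies a replacement for path doubling that remains valid in the presence of blossoms.

Section~\ref{section:lp} derives from Edmonds' linear program a sufficient condition for a matching to be optimal on the vertices that it covers. Section~\ref{section:reduction} shows that the blossoms met by an optimal alternating path join its edges by noncrossing chords. Cutting the resulting outerplanar graph along small separators breaks the path into pieces, each of which has a bounded number of endpoints and is optimal for those endpoints. Section~\ref{section:search} reassembles the pieces in $O(\log n)$ rounds and counts the possible outcomes, and Section~\ref{section:extracting} draws the consequences. Two ingredients are standard: the separator recursion is the one used to build tree decompositions of logarithmic depth~\cite{robertson,bodlaender}, and the counting of outcomes by hyperplane arrangements follows Mulmuley~\cite{mulmuley}.

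\section{Linear Programming Formulation}
\label{section:lp}

In this section we define the matching problem and state the form of duality that we use. Let $G=(V,E)$ be a parametric graph with $n$ vertices. For $B\subseteq V$, let $\delta(B)$ be the set of edges with exactly one end in $B$.

\begin{definition}
For $U\subseteq V$, a \emph{$U$-matching} is a matching whose set of uncovered vertices is exactly $U$. A \emph{tie-breaker} is an assignment of numbers $\tau_e$ to the edges such that, for every $U$, distinct $U$-matchings have distinct $\tau$-weights. If a $U$-matching exists, the \emph{best} one, $N_\lambda(U)$, is the one that minimizes first $w(\lambda)$ and then $\tau$.
\end{definition}

Given a perfect matching $M$, let $\Lambda(M)$ be the set of $\lambda$ at which $M$ has minimum weight. Number the edges, and give the $i$th edge $\tau$-weight $0$ if it belongs to $M$ and $2^i$ otherwise. This is a tie-breaker, since a $U$-matching is determined by its edges outside $M$. With this choice,
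\begin{equation}
\label{equation:base}
N_\lambda(\emptyset)=M\qquad\mbox{for all }\lambda\in\Lambda(M).
\end{equation}

We use the following theorem of Edmonds~\cite{edmonds}; see also~\cite[Chapters 25 and 26]{schrijver}. Suppose that a graph, possibly with parallel edges, has a perfect matching and real edge weights $c_e$. Then there are real numbers $y_v$, a laminar family $\mathcal{B}$ of vertex sets of odd size, and numbers $z_B>0$ for $B\in\mathcal{B}$, such that
\[
r_e \;=\; c_e-y_u-y_v-\sum_{B\in\mathcal{B}:\;e\in\delta(B)}z_B\;\geq\;0
\]
for every edge $e=uv$, and $\sum_v y_v+\sum_B z_B$ equals the minimum weight of a perfect matching. Here \emph{laminar} means that any two members of $\mathcal{B}$ are nested or disjoint.

\begin{definition}
Given such $y$, $\mathcal{B}$ and $z$, a matching $Q$ is \emph{tight} if $r_e=0$ for every $e\in Q$ and $|Q\cap\delta(B)|\leq 1$ for every $B\in\mathcal{B}$.
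\end{definition}

\begin{lemma}
\label{lemma:tight}
Every minimum-weight perfect matching is tight and has exactly one edge in $\delta(B)$ for each $B\in\mathcal{B}$. For every $U$, a tight $U$-matching has minimum weight among all $U$-matchings.
\end{lemma}

\begin{proof}
Every $U$-matching $Q$ satisfies
\[
c(Q)=\sum_{v\notin U}y_v+\sum_{B\in\mathcal{B}}z_B\,|Q\cap\delta(B)|+\sum_{e\in Q}r_e .
\]
The number $|Q\cap\delta(B)|$ has the same parity as $|B\setminus U|$. Hence
\[
c(Q)\;\geq\;\sum_{v\notin U}y_v+\sum_{B\in\mathcal{B}:\;|B\setminus U|\text{ odd}}z_B ,
\]
with equality if and only if $Q$ is tight. The right side depends only on $U$, which proves the second claim. For $U=\emptyset$ it is the minimum weight of a perfect matching, and every $|Q\cap\delta(B)|$ is odd, which proves the first.
\qed
\end{proof}

\section{Reduction to an Outerplanar Graph}
\label{section:reduction}

In this section we decompose a single optimal alternating path. Fix a tie-breaker, a value $\lambda$, and two vertices $s,t$ such that both $M=N_\lambda(\emptyset)$ and $N=N_\lambda(\{s,t\})$ exist. Put $c=w(\lambda)+\varepsilon\tau$, where $\varepsilon>0$ is small enough that, for every $U$, the best $U$-matching is the unique $U$-matching of minimum $c$-weight.

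\begin{lemma}
\label{lemma:path}
The symmetric difference $P=M\sd N$ is a single path from $s$ to $t$, whose first and last edges belong to $M$.
\end{lemma}

\begin{proof}
The difference consists of such a path and some alternating cycles. If $C$ were one of the cycles, then $M\sd C$ and $N\sd C$ would be a perfect matching and an $\{s,t\}$-matching, different from $M$ and $N$, of total weight $c(M)+c(N)$. This contradicts uniqueness.
\qed
\end{proof}

We need one dual solution that serves both $M$ and $N$. Form $G^*$ by adding to $G$ a new edge $e^*$ from $s$ to $t$ of weight $c(M)-c(N)$. A perfect matching that uses $e^*$ consists of $e^*$ and an $\{s,t\}$-matching of $G$, so it has weight at least $c(M)$. Thus $M$ and $N\cup\{e^*\}$ are both minimum-weight perfect matchings of $G^*$. Apply Edmonds' theorem to $G^*$. By Lemma~\ref{lemma:tight}, for each $B\in\mathcal{B}$ the cut $\delta(B)$ contains exactly one edge $m_B$ of $M$ and exactly one edge $n_B$ of $N\cup\{e^*\}$. If $m_B\neq n_B$, then both lie on the cycle $P\cup\{e^*\}$, and they are its only edges in $\delta(B)$.

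\begin{definition}
Let $H$ be the graph whose nodes are the edges of $P$. Two nodes are adjacent if they are consecutive on $P$, or if they are $m_B$ and $n_B$ for some $B\in\mathcal{B}$. We call adjacencies of the second kind \emph{chords}.
\end{definition}

\noindent Every adjacency of $H$ joins an edge of $M$ to an edge of $N$.

\begin{lemma}
\label{lemma:outerplanar}
$H$ is outerplanar.
\end{lemma}

\begin{proof}
Place the nodes on a circle in their order along $P$. It suffices to show that no two chords cross. Suppose that the chords of $B$ and $B'$ do. Their ends are four distinct edges of the cycle $P\cup\{e^*\}$, belonging alternately to $\delta(B)$ and to $\delta(B')$. Removing these edges leaves four arcs, each with at least one vertex. As we go around the cycle, membership in $B$ changes exactly at $m_B$ and $n_B$, and likewise for $B'$. The four arcs therefore realize all four combinations of membership in $B$ and $B'$. Then $B\cap B'$, $B\setminus B'$ and $B'\setminus B$ are all nonempty, contradicting laminarity.
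\qed
\end{proof}

\begin{definition}
For a set $K$ of nodes of $H$, let $\partial K$ be the set of nodes outside $K$ that have a neighbor in $K$. The \emph{piece} of $K$ is the edge set
\[
S(K)=K\cup(\partial K\cap M).
\]
Let $U(K)$ be the set of vertices not covered by $M\sd S(K)$.
\end{definition}

\noindent A piece may consist of several subpaths of $P$. The next lemma takes the place of the optimality of subpaths.

\begin{lemma}
\label{lemma:piece}
For every $K$, we have $M\sd S(K)=N_\lambda(U(K))$ and $|U(K)|\leq 2|\partial K|+2$.
\end{lemma}

\begin{proof}
Write $Q=M\sd S(K)$. An edge $f\in N\cap S(K)$ lies in $K$, and its neighbors in $H$ are edges of $M$, so all of these neighbors lie in $S(K)$. They include the two edges of $M$ that share an end with $f$. Hence $Q$ is a matching.

Since $Q\subseteq M\cup N$, all its edges have $r_e=0$. If $Q$ had two edges in some $\delta(B)$, they would be $m_B$ and $n_B$, with $m_B\neq n_B$ and $n_B\neq e^*$. Then $n_B\in Q\setminus M$, so $n_B\in S(K)$. Its neighbor $m_B$ would also lie in $S(K)$, and therefore not in $Q$, a contradiction. So $Q$ is tight. By Lemma~\ref{lemma:tight} it has minimum $c$-weight among the $U(K)$-matchings of $G^*$, and hence among those of $G$. Thus $Q=N_\lambda(U(K))$.

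Finally let $v\in U(K)\setminus\{s,t\}$. The edge $f$ of $M$ at $v$ lies in $S(K)$, and the other edge $f'$ of $P$ at $v$ does not. If $f\in K$ then $f'\in\partial K$, and otherwise $f\in\partial K$. In both cases $v$ is an end of an edge of $\partial K$.
\qed
\end{proof}

\begin{lemma}
\label{lemma:separator}
For every set $X$ of nodes, the nodes of $H$ can be partitioned into sets $Z,A_1,A_2,A_3$, possibly empty, such that $|Z|\leq 3$, no adjacency joins two different sets $A_i$, and each $A_i$ contains at most $|X|/2$ nodes of $X$.
\end{lemma}

\begin{proof}
Outerplanar graphs have treewidth at most two. Hence there is a set $Z$ of at most three nodes such that every component of $H-Z$ contains at most $|X|/2$ nodes of $X$~\cite{robertson}. Start with each component in its own group. While there are four or more groups, merge the two that contain the fewest nodes of $X$; together they contain at most $|X|/2$.
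\qed
\end{proof}

\begin{theorem}
\label{theorem:split}
If $|\partial K|\leq 12$, then there are nine sets of nodes $K_{ij}$, $1\leq i,j\leq 3$, and a set $F$ of at most $18$ edges, such that $|K_{ij}|\leq |K|/2$, $|\partial K_{ij}|\leq 12$, and
\[
S(K)=F\cup\bigcup_{i,j}S(K_{ij}).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:separator} with $X=K$ to obtain $Z,A_1,A_2,A_3$, and with $X=\partial K$ to obtain $Z',A'_1,A'_2,A'_3$. Put $K_{ij}=K\cap A_i\cap A'_j$, so that $|K_{ij}|\leq|K|/2$. A node of $\partial K_{ij}$ outside $Z\cup Z'$ lies in $A_i\cap A'_j$. It therefore lies outside $K$, and so belongs to $\partial K\cap A'_j$. Thus $|\partial K_{ij}|\leq 6+|\partial K|/2\leq 12$.

Let $F=(K\cap(Z\cup Z'))\cup(\partial K\cap M)$, which has at most $18$ edges. Then $S(K)$ is the union of $F$ and the sets $K_{ij}$. Since $\partial K_{ij}\subseteq K\cup\partial K$, we also have $K_{ij}\subseteq S(K_{ij})\subseteq S(K)$, and the equation follows.
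\qed
\end{proof}

\section{Searching for the Best Matchings}
\label{section:search}

We now let $\lambda$ vary. The family $\mathcal{B}$ and the graph $H$ depend on $\lambda$, but by Lemma~\ref{lemma:piece} we never need to know them: each piece is the best solution for its own set of at most $26$ uncovered vertices. Listing~\ref{listing:tables} therefore keeps one edge set for every vertex set of that size, and tries all ways of combining its current entries.

\floatname{algorithm}{Listing}
\begin{algorithm}[t]
\caption{Assembling best matchings from pieces.}
\label{listing:tables}
\begin{algorithmic}[1]
\STATE {\bf INPUT:} A parametric graph $G$, a tie-breaker $\tau$, a perfect matching $M$, and a value $\lambda$.
\STATE Let $D_0$ be the table whose only entry is $D_0(\emptyset)=\emptyset$.
\FOR{$i=1,2,\ldots,L=\lceil\log_2 n\rceil$}
  \STATE Form every \emph{candidate} $S=F\cup S_1\cup\cdots\cup S_9$, where $F$ is a set of at most $18$ edges and $S_1,\ldots,S_9$ are entries of $D_{i-1}$, not necessarily distinct.
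  \FOR{$U\subseteq V$ with $|U|\leq 26$}
    \STATE Among the candidates $S$ for which $M\sd S$ is a $U$-matching, let $D_i(U)$ be the one whose matching minimizes first $w(\lambda)$ and then $\tau$. If there is none, leave $D_i(U)$ undefined.
  \ENDFOR
\ENDFOR
\STATE {\bf Return} $D_L$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lemma:correct}
If $M=N_\lambda(\emptyset)$ and $G$ has an $\{s,t\}$-matching, then
$N_\lambda(\{s,t\})=M\sd D_L(\{s,t\})$.
\end{lemma}

\begin{proof}
Construct $P$ and $H$ as in Section~\ref{section:reduction}. We show by induction on $i$ that $D_i(U(K))=S(K)$ whenever $|K|<2^i$ and $|\partial K|\leq 12$. For $i=0$ the sets $K$, $S(K)$ and $U(K)$ are all empty.

For $i\geq 1$, the induction hypothesis applies to the nine sets of Theorem~\ref{theorem:split}, so $S(K)$ is a candidate in round $i$. By Lemma~\ref{lemma:piece}, $|U(K)|\leq 26$ and $M\sd S(K)$ is the best of all $U(K)$-matchings. Hence this candidate is chosen.

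Now take $K$ to be the set of all nodes of $H$. Then $|K|\leq n-1<2^L$, $\partial K=\emptyset$, $S(K)=P$ and $U(K)=\{s,t\}$.
\qed
\end{proof}

\begin{lemma}
\label{lemma:count}
For fixed $G$, $\tau$ and $M$, Listing~\ref{listing:tables} returns $n^{O(d\log n)}$ different tables as $\lambda$ ranges over $\R^d$.
\end{lemma}

\begin{proof}
Fix a table $D_{i-1}$. It has at most $(n+1)^{26}$ entries, so it determines a family of $n^{O(1)}$ candidates that does not otherwise depend on $\lambda$. The table $D_i$ is determined by the signs, in $\{-,0,+\}$, of the differences between the weights of the corresponding matchings. These differences are $h=n^{O(1)}$ affine functions of $\lambda$. An arrangement of $h$ hyperplanes in $\R^d$ has at most
\[
\sum_{j=0}^{d}2^j\binom{h}{j}\;\leq\;(2h+1)^d
\]
faces of all dimensions. So each table $D_{i-1}$ has $n^{O(d)}$ possible successors, and there are $L$ rounds.
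\qed
\end{proof}

\begin{theorem}
\label{theorem:matching}
Let $M$ be a perfect matching of $G$, and let $U$ be a set of $2k$ vertices for which a $U$-matching exists. Then the minimum-weight $U$-matching problem has a cover of size $n^{O(dk\log n)}$ over $\Lambda(M)$.
\end{theorem}

\begin{proof}
Choose the tie-breaker that satisfies~(\ref{equation:base}), and fix any $U$-matching $Q$. The set $M\sd Q$ contains $k$ vertex-disjoint alternating paths that join the vertices of $U$ in pairs. Let $U_j$ be the set of ends of the first $j$ paths. Exchanging $M$ along these paths shows that a $U_j$-matching exists. The sets $U_j$ do not depend on $\lambda$.

Over $\Lambda(M)$ the matching $N_\lambda(U_0)$ is constant. Suppose that $N_\lambda(U_{j-1})$ is a given matching $M'$. Then $M'$ is the best perfect matching of $G-U_{j-1}$, on which $\tau$ is still a tie-breaker. By Lemmas~\ref{lemma:correct} and~\ref{lemma:count}, applied to this graph and $M'$, there are $n^{O(d\log n)}$ possibilities for $N_\lambda(U_j)$. Multiplying over $j=1,\ldots,k$ gives the bound.
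\qed
\end{proof}

Theorem~\ref{theorem:matching} describes what happens inside $\Lambda(M)$. One more parameter lets us describe the boundary as well.

\begin{theorem}
\label{theorem:region}
For every perfect matching $M$ there is a list of $n^{O(d\log n)}$ perfect matchings that, for each $\lambda\notin\Lambda(M)$, contains one lighter than $M$. In particular, $\Lambda(M)$ is defined by $n^{O(d\log n)}$ linear inequalities.
\end{theorem}

\begin{proof}
Add a new parameter $\mu$ to the weight of every edge outside $M$, and let $\Lambda^+\subseteq\R^{d+1}$ be the set on which $M$ is optimal. For each edge $e=st\notin M$ that lies in a perfect matching, take the cover for $\{s,t\}$-matchings over $\Lambda^+$ given by Theorem~\ref{theorem:matching}. List $N\cup\{e\}$ for every $N$ in this cover.

Let $\lambda\notin\Lambda(M)$. Every perfect matching other than $M$ has weight strictly increasing in $\mu$. So there is a least $\mu$ with $(\lambda,\mu)\in\Lambda^+$; it is positive, and at this point some perfect matching $M'\neq M$ ties with $M$. Choose $e=st\in M'\setminus M$. The cover for $e$ contains a matching $N$ that is no heavier than $M'\setminus\{e\}$ at $(\lambda,\mu)$. Thus $N\cup\{e\}$ is no heavier than $M$ at $(\lambda,\mu)$, and is strictly lighter at $(\lambda,0)$.
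\qed
\end{proof}

\section{Extracting Paths, Cycles and Perfect Matchings}
\label{section:extracting}

It remains to translate these theorems to the problems of the introduction. Let $\Gamma$ be an undirected parametric graph with $n$ vertices. For a vertex set $T$, a \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those of $T$. In particular, the $\emptyset$-joins are the edge-disjoint unions of cycles. We begin with a standard reduction.

\begin{lemma}
\label{lemma:joins}
For every $T$ there are a parametric graph $G$ with $O(n^2)$ vertices, a perfect matching $M$ of weight zero, and a set $U$ of $|T|$ vertices, with the following properties. The perfect matchings of $G$ map onto the $\emptyset$-joins of $\Gamma$, the $U$-matchings map onto the $T$-joins, and both maps preserve weight for all $\lambda$. Hence $\Lambda(M)$ is the set on which $\Gamma$ is conservative.
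\end{lemma}

\begin{proof}
Attach a new leaf $t'$ to each $t\in T$ by an edge of weight zero. Let $G$ have a vertex $(e,v)$ for every edge $e$ and every end $v$ of $e$. For each $e=uv$, join $(e,u)$ to $(e,v)$ with weight zero; these edges form $M$. For distinct edges $e,f$ at a vertex $v$, join $(e,v)$ to $(f,v)$ with weight $(w_e+w_f)/2$. Let $U=\{(tt',t'):t\in T\}$.

Map a perfect matching or $U$-matching $Q$ to the set $J$ of edges of $\Gamma$ whose edge of $M$ is absent from $Q$. At each vertex $v$ of $\Gamma$, the vertices $(e,v)$ not covered by $Q\cap M$ are paired with each other, so their number is even, and any pairing is allowed. The edges of $M$ that correspond to leaves are all present in a perfect matching and all absent from a $U$-matching. So $J$ is a $\emptyset$-join or a $T$-join respectively, and every such join arises. Each edge of $J$ contributes half its weight at each end.
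\qed
\end{proof}

\begin{lemma}
\label{lemma:paths}
Over the set on which $\Gamma$ is conservative, minimum-weight $T$-joins with $|T|=2k$ have a cover of size $n^{O(dk\log n)}$, and shortest paths between two given vertices have a cover of size $n^{O(d\log n)}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lemma:joins} and Theorem~\ref{theorem:matching}. For the second take $T=\{s,t\}$, and replace each join $J$ in the cover by a path $P\subseteq J$ from $s$ to $t$. The remainder $J\setminus P$ is a $\emptyset$-join, so $w(P)\leq w(J)$ whenever $\Gamma$ is conservative. Every path from $s$ to $t$ is a $T$-join, so $P$ is shortest whenever $J$ is optimal.
\qed
\end{proof}

\begin{lemma}
\label{lemma:cycles}
There is a list of $n^{O(d\log n)}$ cycles of $\Gamma$ that contains a negative cycle whenever $\Gamma$ has one. Minimum mean cycles have a cover of size $n^{O(d\log n)}$ over $\R^d$.
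\end{lemma}

\begin{proof}
Apply Theorem~\ref{theorem:region} to the graph of Lemma~\ref{lemma:joins} with $T=\emptyset$, and split each resulting $\emptyset$-join into edge-disjoint cycles. If a join is negative, so is one of its cycles.

For the second claim, apply the first to the weights $w_e(\lambda)-\nu$, with $\nu$ a new parameter. For any $\lambda$, when $\nu$ is slightly larger than the minimum cycle mean, the negative cycles are exactly the minimum mean cycles.
\qed
\end{proof}

\begin{lemma}
\label{lemma:parity}
Over the set on which all edges of $\Gamma$ are nonnegative, shortest paths from $s$ to $t$ with a prescribed parity of the number of edges have a cover of size $n^{O(d\log n)}$.
\end{lemma}

\begin{proof}
We use a reduction due to Edmonds~\cite{grotschel}. Take two copies of $\Gamma$, and let $M$ join the two copies $v_1,v_2$ of each vertex $v$ by an edge of weight zero. Then $M$ is optimal whenever the weights are nonnegative. Let $U=\{s_2,t_2\}$ for odd paths and $U=\{s_2,t_1\}$ for even paths.

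An $M$-alternating path that joins the vertices of $U$, starting and ending in $M$, changes copies at each vertex of $\Gamma$ that it visits. Such paths thus correspond to the paths from $s$ to $t$ in $\Gamma$ of the prescribed parity. Exchanging $M$ along one of them gives a $U$-matching with the weight of the corresponding path. Conversely, for every $U$-matching $Q$, the set $M\sd Q$ contains such a path, of weight at most $w(Q)$. Theorem~\ref{theorem:matching} completes the proof.
\qed
\end{proof}

For $d=1$ the bounds on paths in Lemmas~\ref{lemma:paths} and~\ref{lemma:parity} cannot be improved except in the constant. There are directed acyclic graphs whose shortest path length has $n^{\Omega(\log n)}$ breakpoints~\cite{carstensen,mulmuleyshah}. Subdivide the edges of such a graph so that each joins two consecutive layers, adding one edge at the source if the parity requires it; this gives $O(n^3)$ vertices. Then forget the directions and add a large constant to every weight. On a bounded interval containing all the breakpoints, the weights are positive and every shortest path follows the original directions.

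Our last application does not assume that any matching stays optimal. The \emph{bipartite double} of $G$ has vertices $v'$ and $v''$ for each vertex $v$, and edges $u'v''$ and $v'u''$ of weight $w_{uv}$ for each edge $uv$.

\begin{theorem}
\label{theorem:double}
Suppose that $G$ has a perfect matching and has no more than $q$ pairwise vertex-disjoint odd cycles. If minimum-weight perfect matchings in the bipartite double of $G$ have a cover of size $\sigma$ over $\R^d$, then those in $G$ have a cover of size $\sigma\cdot n^{O(dq\log n)}$ over $\R^d$.
\end{theorem}

\begin{proof}
A member $\Pi$ of the given cover defines a permutation $\pi$ of $V$ in which each $v$ is adjacent to $\pi(v)$. At most $q$ cycles of $\pi$ have odd length. Let $W$ contain one vertex from each of them; $|W|$ is even because $n$ is. Taking alternate edges along the cycles of $\pi$ gives a $W$-matching $Q$.

Suppose that $\Pi$ is optimal at $\lambda$. By bipartite matching duality there are numbers $y'_v,y''_v$ with $y'_u+y''_v\leq w_{uv}$ for both orientations of every edge, and with $\sum_v(y'_v+y''_v)=w(\Pi)$. Put $y_v=(y'_v+y''_v)/2$. Then $y_u+y_v\leq w_{uv}$ for every edge, and $\sum_v(y_v+y_{\pi(v)})=w(\Pi)$, so equality holds on every edge $v\pi(v)$. Hence $w(Q)=\sum_{v\notin W}y_v$, and $Q$ is a minimum-weight $W$-matching.

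Attach a new leaf to each vertex of $W$, and let $M$ consist of $Q$ and the leaf edges. Every perfect matching of the enlarged graph contains the leaf edges, so $M$ is optimal whenever $\Pi$ is. If $U$ is the set of new leaves, the $U$-matchings are the perfect matchings of $G$. By Theorem~\ref{theorem:matching} they have a cover of size $n^{O(dq\log n)}$ over the set on which $\Pi$ is optimal. Take the union of these covers over all $\Pi$.
\qed
\end{proof}

\section{Conclusion}
\label{section:conclusion}

We collect the results for paths and cycles in one statement.

\begin{theorem}
Let $\Gamma$ be an undirected graph with $n$ vertices whose edge weights are affine functions of $d$ parameters. Each of the following problems, if feasible, has a cover of size $n^{O(d\log n)}$: shortest paths between two given vertices, over all parameters at which no cycle is negative; shortest paths of prescribed parity, over all parameters at which no edge is negative; and minimum mean cycles, over all parameters. The set of parameters at which no cycle is negative is defined by $n^{O(d\log n)}$ cycle inequalities. For $d=1$, the worst-case number of breakpoints in each of the two path problems is $n^{\Theta(\log n)}$.
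\end{theorem}

Theorem~\ref{theorem:matching} handles augmenting paths one at a time, and gives nothing useful when their number is close to $n$. It therefore falls short of a quasi-polynomial bound for unrestricted parametric matching.

\small\raggedright
\end{document}
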